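\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{comparison}{Comparison theorem}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Phase transitions for the measure of least\\
Gaussian energy on a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The minimal energy problem}

Fix $L>0$. To a probability measure $\nu$ on $[-L/2,L/2]$ assign its
{\it Gaussian energy}
\[
\mathcal E(\nu)=\iint e^{-(x-y)^2/2}\,d\nu(x)\,d\nu(y).
\]
The kernel has a positive Fourier transform, so $\mathcal E$ is strictly
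convex. Hence there is exactly one minimizer $\nu_L$, and it is symmetric.
It has finitely many atoms; denote their number by $N(L)$.

This measure governs the high minima of the centered stationary Gaussian
process $X$ with covariance $e^{-t^2/2}$. Under a nondegeneracy condition,
the probability that $X>u$ on a whole segment of length $L$ is asymptotic,
as $u\to\infty$, to a constant times
\[
u^{-N(L)}\exp\big(-u^2/(2\mathcal E(\nu_L))\big),
\]
see \cite{AMS,CS}. The measure $\nu_L$ is also the measure of maximum
diversity for the Gaussian similarity kernel, in the sense of \cite{LR}.

For small $L$ the only atoms are the endpoints. At $L\approx2.208$ a third
atom appears at the midpoint, and at $L\approx3.928$ three atoms cease to
be optimal \cite{AMS}.

\medskip
{\bf Problem.} {\it Describe all the transitions that $\nu_L$ undergoes as
$L$ grows, and find the rate of growth of $N(L)$.}
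\medskip

Both parts are answered below.

\subsection{Main results}

\begin{thmA}
There is a sequence $0=L_1<L_2<L_3<\dots$ tending to infinity such that
\[
N(L)=K\quad\text{if and only if}\quad L_{K-1}<L\le L_K .
\]
When $L$ increases through $L_K$, $K\ge2$, the following happens. For even
$K$, an atom of initially zero mass is born at the midpoint. For odd $K$,
the atom at the midpoint splits into two. All the other atoms persist.
\end{thmA}

In particular, atoms never merge or disappear as the segment grows.

\begin{thmB}
As $L\to\infty$,
\[
N(L)=\Big(\frac38\Big(\frac3{\pi^2}\Big)^{1/3}+o(1)\Big)L^{4/3}.
\]
Moreover, the normalized counting measure of the set
$\frac2L\operatorname{supp}\nu_L$ converges weakly to the measure
$\frac23(1-|t|)^{1/3}dt$ on $[-1,1]$.
\end{thmB}

\subsection{Historical remarks}

Adler, Moldavskaya and Samorodnitsky \cite{AMS} related high minima to the
energy problem and computed the first transitions. Chakrabarty and
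Samorodnitsky \cite{CS} proved finiteness of the support for smooth
processes, together with the asymptotics quoted above. Standard arguments
place $N(L)$ between constant multiples of $L$ and $L^2$ for large $L$; the
upper bound comes from Jensen's formula. We know of no publication that
establishes the monotonicity of $N(L)$ or its order of growth.

Similar questions have been asked about the optimal input of the Gaussian
channel with bounded amplitude, which is discrete by a theorem of Smith
\cite{Sm}. Alternating births and splittings at the origin were studied in
\cite{SS}. Linear lower and quadratic upper bounds for the number of atoms
were obtained in \cite{DYPS} by counting zeros. The exponent $4/3$ was
proposed in that setting, numerically in \cite{MTAM} and by a heuristic
calculation in \cite{AM}. No statement about the channel is made here.

The tools of Section 2 come from the Chebyshev--Markov--Krein theory of
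Gaussian quadratures \cite{KS}. In particular, proving monotonicity of
nodes by interlacing is a classical idea. Zero counting is also the usual
way to study optimal quadratures for totally positive kernels, see
\cite{Br}. We turn this monotonicity into a maximum principle for the
atoms of $\nu_L$ and construct barriers for it.

\subsection{Saturated measures and the Comparison theorem}

Let $\gamma(x)=(2\pi)^{-1/2}e^{-x^2/2}$. Unless stated otherwise, zeros are
real and are counted with multiplicity. We use two forms of the Descartes
rule \cite[Part V, Problems 75 and 77]{PS}.

\begin{itemize}
\item[(D1)] If the $\lambda_i$ are distinct real numbers and the $p_i$ are
nonzero real polynomials, then $\sum p_i(x)e^{\lambda_ix}$ has at most
$\sum(1+\deg p_i)-1$ zeros.
\item[(D2)] Let $\sigma\ne0$ be a signed measure with finite support. The
number of zeros of $\gamma*\sigma$ does not exceed the number of sign
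changes in the ordered sequence of masses of $\sigma$.
\end{itemize}
Note also that near $+\infty$ the function $\gamma*\sigma$ has the sign of
the rightmost mass.

Let $\mu$ be a positive measure with $K$ atoms. Its {\it potential} is
\[
U_\mu=\gamma*\mu-1 .
\]
By (D1), $U_\mu'$ has at most $2K-1$ zeros. Hence $U_\mu$ has at most $2K$
zeros. We call them the zeros of $\mu$.

\begin{definition}
A positive measure with $K$ atoms is {\it saturated} if it has $2K$ zeros,
not all equal to each other.
\end{definition}

We label the atoms $x_n$, in increasing order, by the elements of
\[
I_K=\Big\{-\frac{K-1}2,\ -\frac{K-3}2,\ \dots,\ \frac{K-1}2\Big\}.
\]
The zeros of a saturated measure are labeled in pairs:
\[
\dots\le z_n^-\le z_n^+\le z_{n+1}^-\le z_{n+1}^+\le\dots,\qquad n\in I_K .
\]
For a symmetric saturated measure, the $K$ largest zeros are called its
{\it right zeros}. They are nonnegative. Inequalities between ordered lists
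are understood termwise.

\begin{comparison}
Any list of $2K$ real numbers, not all equal, is the list of zeros of a
unique saturated measure with $K$ atoms. If the list is symmetric, so is
the measure.

Let $\mu,\tilde\mu$ be saturated measures with atoms $x_n,\tilde x_n$ and
lists of zeros $z,\tilde z$.
\begin{itemize}
\item[(a)] Suppose that both have $K$ atoms, $z\le\tilde z$ and
$z\ne\tilde z$. Then $x_n<\tilde x_n$ for all $n$.
\item[(b)] Suppose that both are symmetric and have $K$ atoms, and that
their right zeros satisfy $z\le\tilde z+d$ with $d\ge0$. Then
$x_n\le\tilde x_n+d$ for $n>0$.
\item[(c)] Suppose that both are symmetric, $\mu$ has $K$ atoms,
$\tilde\mu$ has $M>K$ atoms, $M-K$ is even, and $z_n^\pm=\tilde z_n^\pm$
for $n\in I_K$. Then $x_n>\tilde x_n$ for all positive $n\in I_K$.
\end{itemize}
\end{comparison}

We shall see that $N(L)$ can jump only when a certain multiple of $\nu_L$
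is saturated. By statement (a), this happens at most once for each number
of atoms. Theorem A follows from these two facts.

\subsection{The Main Lemma}

Theorem B requires explicit saturated measures to compare with. Put
\[
\alpha=\frac34\Big(\frac6{\pi^2}\Big)^{1/3},\qquad
\chi(s)=1-(1-s)^{3/4},\quad 0\le s\le1 .
\]

\begin{mainlemma}
Fix $c\in(\frac12,2)$, $c\ne1$. For every large $M$ there is a symmetric
saturated measure with $M$ atoms $y_n$ and simple zeros $\zeta_n^\pm$ that
has the following properties.
\begin{itemize}
\item[(i)] As $M\to\infty$, uniformly in $n\ge0$,
\[
y_n=c^{-1/4}(M/\alpha)^{3/4}\big(\chi(2n/M)+o(1)\big).
\]
\item[(ii)] If $c<1$, then $y_n<\zeta_n^+$ for all $n\ge0$.
\item[(iii)] If $c>1$ and $\e>0$, then for $M$ large enough
$\zeta_{n+1}^-<y_n$ whenever $\e\le 2n/M\le1-\e$.
\end{itemize}
\end{mainlemma}

The Comparison theorem is proved in Section 2, and Theorem A in Section 3.
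Section 4 derives Theorem B from the Main Lemma, which is proved in
Section 5.

\section{Dependence of the atoms on the zeros}

\subsection{Existence and uniqueness}

We need Krein's theorem on the lower principal representation
\cite[Chapter II]{KS}, which reads as follows.

\medskip
{\it Let $\mathcal T$ be a space of dimension $2K$ of continuous real
functions on a compact segment. Suppose that every nonzero element of
$\mathcal T$ has at most $2K-1$ distinct zeros. Then for any finite
positive measure with infinite support there is a positive measure with
exactly $K$ atoms, all interior, that gives the same integral to every
element of $\mathcal T$.}
\medskip

Take a list of $2K$ numbers, not all equal. For each value $z$ that occurs
in it $r$ times, consider the functions $y^je^{zy}\gamma(y)$, $0\le j<r$.
Denote all these functions by $h_1,\dots,h_{2K}$. Since $\gamma*dy=1$, the
potential $U_\mu$ vanishes on the list if and only if
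\begin{equation}
\int h_i\,d\mu=\int h_i\,dy,\qquad i=1,\dots,2K. \label{moments}
\end{equation}

Let $h=(\sum h_i^2)^{1/2}$. The ratios $h_i/h$ extend continuously to
$[-\infty,+\infty]$. At $+\infty$ exactly one of them is nonzero: the one
with the largest $z$ and the largest $j$ for this $z$. The same holds at
$-\infty$ with the smallest $z$, and these two functions are different. So
a linear combination that vanishes at one or both endpoints loses one or
two top terms, respectively. By (D1), a nonzero combination has at most
$2K-1$ zeros on $[-\infty,+\infty]$.

Apply Krein's theorem to the functions $h_i/h$ and the measure $h\,dy$, and
divide the resulting measure by $h$. This gives a solution of
(\ref{moments}) with $K$ atoms.

The difference of two such solutions has at most $2K-1$ sign changes, while
its convolution with $\gamma$ has at least $2K$ zeros. By (D2) the
difference is zero. The statement on symmetry follows from uniqueness.

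\subsection{Interlacing}

\begin{lemma}\label{inter}
Let $\mu,\tilde\mu$ be positive measures with $K$ atoms each. Let $\Pi$ be
a monic polynomial with only real roots. Suppose that
$(U_{\tilde\mu}-U_\mu)/\Pi$ extends continuously to $\R$ and is positive at
some point.
\begin{enumerate}
\item If $\deg\Pi=2K-1$, then $x_n<\tilde x_n$ for all $n$.
\item If both measures are symmetric and $\deg\Pi=2K-2$, then
$x_n<\tilde x_n$ for $n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\sigma=\tilde\mu-\mu$ is nonzero and has at most $2K-1$ sign
changes. In the symmetric case this number is even, hence at most $2K-2$.
In both cases (D2) shows that $\sigma$ has exactly $\deg\Pi$ sign changes
and that $(\gamma*\sigma)/\Pi$ has no zeros. Therefore $\gamma*\sigma>0$
near $+\infty$, and the rightmost mass of $\sigma$ is positive.

In the first case it follows that the $2K$ atoms of the two measures are
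distinct and alternate, the last one belonging to $\tilde\mu$.

In the second case $\sigma$ has $K-1$ sign changes on $[0,\infty)$. The two
supports together have at most $K$ points there. So the atoms lying in
$(0,\infty)$ are distinct and alternate, and again the last one belongs to
$\tilde\mu$.
\end{proof}

\subsection{Proof of statements (a), (b), (c)}

The potential tends to $-1$ at infinity. So for a saturated measure it
equals the monic polynomial with the same zeros times a negative continuous
function.

(a) Pass from $z$ to $\tilde z$ by increasing one entry at a time, starting
from the right. No intermediate list is constant. By 2.1, it is enough to
treat one step, in which a zero $b$ is replaced by $\tilde b>b$. Let $\Pi$
be the monic polynomial whose roots are the other $2K-1$ zeros. Then
\[
U_\mu=-\Pi(x)(x-b)A(x),\qquad
U_{\tilde\mu}=-\Pi(x)(x-\tilde b)\tilde A(x),\qquad A,\tilde A>0 .
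\]
At $x=b$ the ratio $(U_{\tilde\mu}-U_\mu)/\Pi$ equals
$(\tilde b-b)\tilde A(b)>0$. Now apply Lemma \ref{inter}.

(b) For $d=0$ argue in the same way, moving one symmetric pair of zeros at
a time. The linear factors are replaced by $x^2-b^2$ and $x^2-\tilde b^2$,
and the second part of Lemma \ref{inter} applies.

For $d>0$ let $\mu^*$ be the symmetric saturated measure whose right zeros
are those of $\tilde\mu$ increased by $d$. By the case $d=0$, we have
$x_n\le x_n^*$ for $n>0$. The full list of zeros of $\mu^*$ is at most that
of the translate of $\tilde\mu$ by $d$. By (a), $x_n^*\le\tilde x_n+d$.

(c) By (D2), the measure $\mu-\tilde\mu$ has at least $2K$ sign changes. It
has at most $K$ positive masses. Hence every open interval between
neighboring atoms of $\mu$ contains an atom of $\tilde\mu$.

For odd $K$ we have $x_0=\tilde x_0=0$, and (c) follows by counting these
intervals. For even $K$ the measure $\tilde\mu$ has no atom at $0$. By
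symmetry the interval $(x_{-1/2},x_{1/2})$ then contains $\tilde x_{1/2}$,
and we count from there. The Comparison theorem is proved.

\section{Critical lengths}

\subsection{Zeros of the minimizer}

Let $E=\iint\gamma(x-y)\,d\nu_L\,d\nu_L$, and put
\[
\mu_L=\nu_L/E,\qquad U_L=U_{\mu_L}.
\]
Differentiating the energy of $(1-t)\nu_L+t\delta_x$ at $t=0$ shows that
$U_L\ge0$ on $[-L/2,L/2]$. Since $\int U_L\,d\nu_L=0$, the function $U_L$
vanishes on the support. It is analytic and not identically zero, so the
support is finite. Let $K=N(L)$.

The derivative $U_L'$ is positive to the left of the first atom and
negative to the right of the last one. Hence both endpoints $\pm L/2$ are
atoms. They are simple zeros of $U_L$, and there are no zeros outside the
segment. Each interior zero has even multiplicity. Thus the atoms account
for $2K-2$ zeros, and one of the following two cases holds.

\begin{itemize}
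\item The function $U_L$ has exactly these $2K-2$ zeros.
\item The measure $\mu_L$ is saturated. Its two additional zeros lie at one
point, which is the origin by symmetry. In this case we call $L$ a
{\it critical length}.
\end{itemize}

For a symmetric increasing tuple $x=(x_n)_{n\in I_K}$, $K\ge2$, form the
following list $Z(x)$: take the two extreme points once, all the other
points twice, and add two copies of $0$. Its right zeros are
\begin{equation}
z_n^+=x_n\quad(n\ge0),\qquad z_n^-=\max(x_{n-1},0)\quad(n>0).
\label{pattern}
\end{equation}
At a critical length, the zeros of $\mu_L$ form the list $Z(x)$, where $x$
is the tuple of its atoms.

\begin{lemma}\label{unique}
For each $K$ there is at most one critical length $L$ with $N(L)=K$.
\end{lemma}

\begin{proof}
Suppose that there are two, with tuples of atoms $x\ne\tilde x$. By
symmetry, the number $d=\max_n(x_n-\tilde x_n)$ is positive. We have
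$Z(x)\le Z(\tilde x)+d$, with strict inequality for the two middle entries.
Apply statement (a) of the Comparison theorem to the first measure and the
translate of the second one by $d$. It gives $x_n<\tilde x_n+d$ for all
$n$, contrary to the choice of $d$.
\end{proof}

\subsection{Local behavior of the number of atoms}

\begin{lemma}\label{local}
Let $N(L_0)=K$. For $L$ close to $L_0$ we have $N(L)\in\{K,K+1\}$. If $L_0$
is not critical, then $N(L)=K$.
\end{lemma}

\begin{proof}
After rescaling to a fixed segment, the energy is jointly continuous in $L$
and the measure. Since the minimizer is unique, $\mu_L\to\mu_{L_0}$ weakly
as $L\to L_0$. Hence $U_L\to U_{L_0}$ locally uniformly in $\mathbb C$.

Surround the real zeros of $U_{L_0}$ by small disjoint disks. For $L$ close
to $L_0$, every atom of $\mu_L$ lies in one of them, and each disk centered
at an atom of $\mu_{L_0}$ contains an atom of $\mu_L$. By Hurwitz's
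theorem, the disk around a zero of multiplicity $r$ contains exactly $r$
complex zeros of $U_L$. So each of the two end disks contains one atom. Any
other disk contains at most $r/2$ atoms, because interior atoms are
multiple zeros. The lemma now follows from the two cases in 3.1.
\end{proof}

\subsection{Proof of Theorem A}

For $L\le1$ the function $U_L$ is strictly concave on the segment, so
$N(L)=2$. Next, $U_L$ vanishes at each atom, so each mass of $\mu_L$ is at
most $\sqrt{2\pi}$. Integrating the inequality $U_L\ge0$ over the segment,
we get
\[
L\le\mu_L(\R)\le\sqrt{2\pi}\,N(L).
\]

Fix $K\ge2$ and let $S_K=\{L>0\mid N(L)\le K\}$. This set is bounded and
contains $(0,1]$. By Lemma \ref{local}, it is closed in $(0,\infty)$, and
each of its boundary points there is a critical length with exactly $K$
atoms. By Lemma \ref{unique}, there is at most one such point. Hence
$S_K=(0,L_K]$, where $L_K$ is critical and $N(L_K)=K$. In particular, the
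sequence $L_K$ is strictly increasing. It tends to infinity because $N(L)$
is always finite.

By the proof of Lemma \ref{local}, the number of atoms changes at $L_K$
only in the disk around the origin. For even $K$ it changes from $0$ to
$1$, and for odd $K$ from $1$ to $2$. Together with the weak continuity of
$\nu_L$, this proves Theorem A.

\section{Growth of the number of atoms}

In this section we prove Theorem B modulo the Main Lemma. Denote by
$\xi^K=(\xi_n^K)$ the tuple of atoms of $\mu_{L_K}$. We first show that, as
$K\to\infty$,
\begin{equation}
\xi_n^K=(K/\alpha)^{3/4}\big(\chi(2n/K)+o(1)\big)
\quad\text{uniformly in } n\ge0 . \label{crit}
\end{equation}
In 4.1 and 4.2 we write $\xi=\xi^K$.

\subsection{Upper estimate}

Apply the Main Lemma with $c<1$ and $M=K$. We claim that $\xi_n\le y_n$ for
$n>0$. Suppose not. Then
\[
d=\max_{n>0}(\xi_n-y_n)>0 .
\]
By (ii), for $n>0$ we have $\xi_n\le y_n+d<\zeta_n^++d$. Hence also
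$\xi_n<\zeta_{n+1}^-+d$, if $n+1\in I_K$. By (\ref{pattern}), the remaining
right zeros of $\mu_{L_K}$ are equal to $0$.

So every right zero of $\mu_{L_K}$ is strictly less than the corresponding
zero $\zeta$ plus $d$. These finitely many inequalities remain true with
some $d'\in[0,d)$ in place of $d$. Statement (b) of the Comparison theorem
gives $\xi_n\le y_n+d'$ for all $n>0$, a contradiction.

Now use (i) and let $c\uparrow1$. This gives the upper estimate in
(\ref{crit}).

\subsection{Lower estimate}

Fix $c\in(1,2)$ and $\e\in(0,\frac13)$. Let $M$ be the least integer of the
same parity as $K$ with $K\le(1-\e)M$. Let $m$ be the least element of
$I_M$ with $2m/M\ge\e$. Take the measure from the Main Lemma. We claim that
for large $K$
\begin{equation}
\xi_n\ge y_n-y_m\quad\text{for all positive } n\in I_K. \label{lower}
\end{equation}

Suppose that $d=\max(y_n-\xi_n)>y_m$, the maximum being taken over these
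$n$. Let $\mu'$ be the symmetric saturated measure with zeros
$\zeta_n^\pm$, $n\in I_K$, and let $x_n'$ be its atoms. By statement (c) of
the Comparison theorem, $x_n'>y_n$ for $n>0$.

Compare the right zeros of $\mu'$ with those of $\mu_{L_K}$, using (iii).
The zeros of $\mu'$ that precede $\zeta_m^+$ are less than
$\zeta_{m+1}^-<y_m<d$. Each of the others is $\zeta_n^+$ or $\zeta_{n+1}^-$
with $n\in I_K$, $n\ge m$. It is less than $y_n\le\xi_n+d$, and by
(\ref{pattern}) the corresponding zero of $\mu_{L_K}$ is $\xi_n$.

All these inequalities are strict. Hence statement (b) applies with some
$d'\in[0,d)$ and gives $y_n<x_n'\le\xi_n+d'$, a contradiction. This proves
(\ref{lower}).

Use (i), and then let $c\downarrow1$ and $\e\downarrow0$. Since $\chi$ is
uniformly continuous and $\chi(0)=0$, we obtain the lower estimate in
(\ref{crit}).

\subsection{Noncritical lengths}

\begin{lemma}\label{between}
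Let $K\ge3$ and $L_{K-1}<L<L_K$. Then the atoms $x_n$ of $\mu_L$ satisfy
\[
x_n\le\xi_n^K\quad(n>0),\qquad x_n\ge\xi_{n-1/2}^{K-1}\quad(n>\tfrac12).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{unique}, the length $L$ is not critical. Let $\Pi$ be the
monic polynomial whose roots are the $2K-2$ zeros of $U_L$. Then
$U_L/\Pi<0$ on $\R$.

Let $\mu''$ be the saturated measure with zeros $Z(x)$. The ratio
$U_{\mu''}/\Pi$ vanishes at $0$, so $(U_{\mu''}-U_L)/\Pi$ is positive
there. By Lemma \ref{inter}, $x_n<x_n''$ for $n>0$. Suppose that
$d=\max_{n>0}(x_n-\xi_n^K)>0$. Then (\ref{pattern}) and statement (b) give
$x_n<x_n''\le\xi_n^K+d$ for all $n>0$, a contradiction.

Next, let $\mu'$ be the saturated measure with $K-1$ atoms that has the
same zeros as $\mu_L$. These zeros are $z_m^\pm=x_{m\pm1/2}$,
$m\in I_{K-1}$. By (D2), the measure $\mu'-\mu_L$ has at least $2K-2$ sign
changes. So the atoms of the two measures alternate, and
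$x_m'<x_{m+1/2}$. Suppose that
$d=\max_{m>0}(\xi_m^{K-1}-x_{m+1/2})>0$. By (\ref{pattern}), the right
zeros of $\mu_{L_{K-1}}$ are at most those of $\mu'$ plus $d$. Statement
(b) gives $\xi_m^{K-1}\le x_m'+d<x_{m+1/2}+d$ for all $m>0$, again a
contradiction.
\end{proof}

\subsection{Proof of Theorem B}

By Lemma \ref{between}, formula (\ref{crit}) holds for the atoms of $\nu_L$
for all large $L$, with $K=N(L)$. For the last atom it reads
$L/2\sim(K/\alpha)^{3/4}$. Thus
\[
N(L)\sim\alpha\,(L/2)^{4/3}=\frac38\Big(\frac3{\pi^2}\Big)^{1/3}L^{4/3}.
\]
The same formula shows that the proportion of atoms in $[0,tL/2]$ tends to
\[
\tfrac12\chi^{-1}(t)=\tfrac12\big(1-(1-t)^{4/3}\big),\qquad 0\le t\le1 .
\]
The derivative of this function is $\frac23(1-t)^{1/3}$. Theorem B is
proved modulo the Main Lemma.

\section{Proof of the Main Lemma}

The required measure is a lattice with a slowly varying step. Convolution
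with $\gamma$ suppresses its higher harmonics and shifts the phase of the
first one. We choose the step so that this shift is close to $\pi c$.

The letter $C$ denotes constants independent of the large parameter $R$
introduced below. The symbol $o(\cdot)$ refers to $R\to\infty$.

\subsection{The frequency function}

Let $W=R^{2/3}$, and put
\[
T(x)=\max(R-|x|,0),\qquad
\kappa(x)=\frac1{4W\cosh^2(x/2W)},\qquad \psi=T*\kappa .
\]
The function $\kappa$ is a probability density, and
$\kappa(x)\le W^{-1}e^{-|x|/W}$. The function $\psi$ is even and positive,
and on the real line
\begin{equation}
\psi\le R,\qquad |\psi-T|\le CW,\qquad
\psi(x)\le We^{-(x-R)/W}\ \text{ for } x\ge R. \label{psi0}
\end{equation}
From $\psi'(x)=\int_0^R(\kappa(x+s)-\kappa(x-s))\,ds$ we get
\begin{equation}
-1\le\psi'(x)\le0\ \text{ for } x\ge0,\qquad
\psi'(Rt)\to-1\ \text{ locally uniformly in } t\in(0,1). \label{psi1}
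\end{equation}

In the strip $|\Im z|\le W/2$ we have
$|\kappa'/\kappa|=W^{-1}|\tanh(z/2W)|\le W^{-1}$. Note that
$e^{1/2}-1<\frac23$. Therefore, for real $x$ and complex $h$ with
$|h|\le W/2$,
\begin{equation}
|\psi'(x)|\le\frac{\psi(x)}W,\qquad
\Big|\frac{\psi(x+h)}{\psi(x)}-1\Big|\le\frac23,\qquad
|\psi'(x+h)|\le2 . \label{psi2}
\end{equation}
So the following functions are holomorphic in the strip:
\[
f=(6\pi c\,\psi)^{1/3},\qquad q=e^{-f^2/2},\qquad
\theta(z)=\int_0^zf .
\]
By (\ref{psi2}), for real $x,s$ and complex $h$ with $|h|\le W/2$,
\begin{equation}
\Big|\frac{f(x+h)}{f(x)}-1\Big|\le\frac13,\qquad
e^{-|s|/W}\le\frac{f(x+s)}{f(x)}\le e^{|s|/W}. \label{f0}
\end{equation}
In particular, $|q(x+h)|\le e^{-f(x)^2/9}\le1$.

Fix a real $x$, and write $a=f(x)$ and $\eta=\min(a^{-2},a/W)$. Then
\begin{equation}
a^2\le CW,\qquad a^2\eta\le1,\qquad a\eta\le W^{-1/3},\qquad
\eta\le W^{-2/3}. \label{eta}
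\end{equation}
The identity $f'=2\pi c\,\psi'/f^2$ and the Cauchy estimates give
\begin{equation}
|f'(x+h)|\le C\eta,\qquad |f''(x+h)|\le C\eta/W
\qquad\text{for } |h|\le W/8 . \label{f1}
\end{equation}

Define the {\it shifted phase}
\[
\varphi=\theta-\tfrac12f^2f'=\theta-\pi c\,\psi' .
\]
By (\ref{psi2}) and the Cauchy estimates,
$|\psi''|\le C\min(1,\psi)/W\le Cf/W$ on $\R$. So for large $R$ the function
$\varphi$ is odd and strictly increasing. It has the same limits at
$\pm\infty$ as $\theta$.

\subsection{Construction of the measure}

By (\ref{psi0}), uniformly in $t\in[0,\infty]$,
\begin{equation}
\theta(Rt)=\tfrac34(6\pi c)^{1/3}R^{4/3}
\big(1-\max(1-t,0)^{4/3}+o(1)\big). \label{theta}
\end{equation}
The value $\theta(+\infty)$ depends continuously on $R$. So for each large
integer $M$ we may choose $R$ with $\theta(+\infty)=\pi M$. Then
$R\sim c^{-1/4}(M/\alpha)^{3/4}$.

Fix $\lambda$ with $|\cos\pi c|<\lambda<1$, and let $b=1+2\lambda q$. Define
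the points $y_n$ and the measure $\mu$ by
\[
\theta(y_n)=2\pi n,\quad n\in I_M,\qquad
\mu=\sum_{n\in I_M}\frac{2\pi\,b(y_n)}{f(y_n)}\,\delta_{y_n}.
\]
This measure is positive and symmetric. Write $U=U_\mu$.

For the last atom $y$ we have $\int_y^\infty f=\pi$. By (\ref{psi0}), this
implies $y\le R+CW\log W=R(1+o(1))$. Together with (\ref{theta}), this
proves (i).

\subsection{The potential where the atoms are sparse}

For $|s|<M/2$ define $t_s$ by $\varphi(t_s)=2\pi s$.

\begin{lemma}\label{sparse}
There is $a_0\in(0,1)$ with the following property for large $R$. Let
$f(x)\le a_0$. If $x=t_n$ or $x=y_n$ with $n\in I_M$, then $U(x)>0$. If
$x=t_{n+1/2}$ with $n,n+1\in I_M$, then $U(x)<0$.
\end{lemma}

\begin{proof}
Let $a=f(x)\le1$. By (\ref{psi2}), $|\varphi(x)-\theta(x)|\le a^3/W$. By
(\ref{f0}), $ae^{-|s|}\le f(x+s)\le ae^{|s|}$.

In the first case these inequalities give $|x-y_n|\le1$. The single atom
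$y_n$ then contributes at least $2\pi\gamma(1)/(ea)$ to $U(x)+1$. This
exceeds $1$ for small $a$.

In the second case let $x+s$ be the $j$th atom on either side of $x$. Then
\[
3j\le|\theta(x+s)-\theta(x)|\le ae^{|s|}.
\]
The contribution of this atom is at most
\[
6\pi a^{-1}e^{|s|}\gamma(s)\le Ca^{-1}e^{-2|s|}\le Ca/j^2 .
\]
Hence $U(x)+1\le Ca$, which is less than $1$ for small $a$.
\end{proof}

\subsection{The potential in the remaining zone}

Put $\Theta=\theta-\pi(M-1)$ and $\Phi=\varphi-\pi(M-1)$. Then
$\Theta(y_n)$ and $\Phi(t_n)$ belong to $2\pi\mathbb Z$ for $n\in I_M$. Let
\[
\vartheta(\Phi,q)=\sum_{m\in\mathbb Z}q^{m^2}e^{im\Phi}.
\]

\begin{lemma}\label{dense}
Uniformly on the set $\{x\in\R\mid f(x)\ge a_0\}$,
\begin{equation}
U=(1+2\lambda q)\,\vartheta(\Phi,q)-1+o(q). \label{U}
\end{equation}
In particular, along any sequence of points where $f\to\infty$,
\begin{equation}
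U=2q\,\big(\lambda+\cos\Phi+o(1)\big). \label{U2}
\end{equation}
\end{lemma}

\begin{proof}
Let $a=f(x)\ge a_0$. When no argument is shown, $q$ and $\Phi$ are
evaluated at $x$. By (\ref{eta}), $q\ge e^{-CW}$.

{\it Step 1: Poisson summation.} Let $y(s)=\theta^{-1}(2\pi s)$ for
$|s|<M/2$. Extend the function $y'(s)\,b(y(s))\,\gamma(x-y(s))$ by zero to
the whole line. The extension is smooth, because $1/f$ grows at most
exponentially and the derivatives of $f$ are bounded. The sum of its values
over $\frac{M-1}2+\mathbb Z$ is $U(x)+1$. By the Poisson formula,
\[
U(x)+1=J_0+2\Re\sum_{m\ge1}J_m,\qquad
J_m=\int_\R\gamma(h)\,b(x+h)\,e^{im\Theta(x+h)}\,dh .
\]

{\it Step 2: the constant term.} For real $h$ with $|h|\le W/8$,
inequalities (\ref{eta}) and (\ref{f1}) give
$|f(x+h)^2-a^2|\le CW^{-1/3}|h|$. The Gaussian mass of the remaining $h$ is
$o(q)$. Hence
\[
J_0=1+2\lambda q+o(q).
\]

{\it Step 3: shift of the contour.} For $m\ge1$ move the contour to the
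line $h=s+ia$, $s\in\R$. It lies in our strip by (\ref{eta}). Put
$Q(s)=e^{i\Theta(x+s+ia)}$. By (\ref{f0}),
\begin{equation}
\Im\Theta(x+s+ia)=\int_0^a\Re f(x+s+it)\,dt\ge\tfrac12a^2e^{-|s|/W}.
\label{im}
\end{equation}
So $|Q|<1$ and $(1-|Q|)^{-1}\le Ce^{|s|/W}$. We may therefore sum under the
integral:
\[
\sum_{m\ge1}J_m=\int_\R\gamma(s+ia)\,b(x+s+ia)\,\frac{Q(s)}{1-Q(s)}\,ds .
\]
Here $|b|\le3$ and $|\gamma(s+ia)|=\gamma(s)e^{a^2/2}\le\gamma(s)e^{CW}$.
Hence the range $|s|>W/16$ contributes $o(q)$.

For $|s|\le W/16$, Taylor's formula and (\ref{f1}) give
\[
\Theta(x+h)=\Theta(x)+ah+\tfrac12f'(x)h^2+O(\eta|h|^3/W).
\]
Substitute $h=s+ia$ and recall that $\Phi=\Theta(x)-\frac12a^2f'(x)$. We
obtain
\[
\gamma(s+ia)\,Q(s)=q\,e^{i\Phi}\gamma(s)\,e^{r(s)},
\]
where, by (\ref{eta}),
\[
|r(s)|\le C\big(\eta s^2+a\eta|s|+a/W\big)\le CW^{-1/3}(1+s^2).
\]
Thus
\begin{equation}
\sum_{m\ge1}J_m=q\,e^{i\Phi}\int_{|s|\le W/16}
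\gamma(s)\,e^{r(s)}\,\frac{b(x+s+ia)}{1-Q(s)}\,ds+o(q). \label{sum}
\end{equation}
The integrand is bounded by $Ce^{-s^2/4}$.

{\it Step 4: passage to the limit.} It is enough to prove (\ref{U}) along
sequences of pairs $(R,x)$ for which $e^{i\Phi}$ converges and $a$ has a
limit in $[a_0,\infty]$.

Suppose that $a\to\infty$. Then $Q(s)\to0$ by (\ref{im}), and
$b(x+s+ia)\to1$. By dominated convergence the integral in (\ref{sum}) tends
to $1$. This gives (\ref{U2}), which is equivalent to (\ref{U}) when
$q\to0$.

Suppose that the limit of $a$ is finite. Then $q$ stays away from zero, and
$\psi'(x)\to0$ by (\ref{psi2}). So for each fixed $s$,
\[
b(x+s+ia)=1+2\lambda q+o(1),\qquad Q(s)=e^{i\Phi+ia(s+ia)}+o(1).
\]
Substitute these expressions in (\ref{sum}), by dominated convergence.
Expanding the geometric series and computing the Gaussian integrals, we get
\[
\sum_{m\ge1}J_m=(1+2\lambda q)\sum_{m\ge1}q^{m^2}e^{im\Phi}+o(1).
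\]
Together with Step 2, this gives (\ref{U}).
\end{proof}

\subsection{Location of the zeros}

We have $\vartheta(0,q)\ge1+2q$. By the Gauss product formula,
\[
\vartheta(\pi,q)=\prod_{m\ge1}\frac{1-q^m}{1+q^m}\le\frac{1-q}{1+q}.
\]
So the main term in (\ref{U}) is at least $2q$ when
$\Phi\in2\pi\mathbb Z$, and at most $-(1-\lambda)q$ when
$\Phi\in\pi+2\pi\mathbb Z$. Put $t_{\pm M/2}=\pm\infty$; the limit of $U$
there is $-1$. Lemmas \ref{sparse} and \ref{dense} now give, for large $R$,
\[
U(t_n)>0,\qquad U(t_{n\pm1/2})<0,\qquad n\in I_M .
\]
Hence $U$ changes sign at least $2M$ times. It has at most $2M$ zeros.
Therefore $\mu$ is saturated, its zeros are simple, and
\begin{equation}
t_{n-1/2}<\zeta_n^-<t_n<\zeta_n^+<t_{n+1/2}. \label{zeros}
\end{equation}
It remains to locate the atoms among the zeros. By definition,
\[
\varphi(y_n)=2\pi n-\pi c\,\psi'(y_n).
\]

{\it Proof of (ii).} Let $c<1$ and $n\ge0$. By (\ref{psi1}), we have
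$\varphi(y_n)\in[2\pi n,\,2\pi n+\pi c]$. Thus $t_n\le y_n<t_{n+1/2}$. By
(\ref{zeros}), it suffices to show that $U(y_n)>0$ for all such $n$, once
$R$ is large.

If $f(y_n)\le a_0$, this is Lemma \ref{sparse}. Otherwise we argue along
sequences as before. If $f(y_n)$ stays bounded, then $\psi'(y_n)\to0$, and
(\ref{U}) gives $U(y_n)\ge2q+o(q)$. If $f(y_n)\to\infty$, then (\ref{U2})
gives
\[
U(y_n)\ge2q\,\big(\lambda+\cos\pi c+o(1)\big).
\]
In both cases $U(y_n)$ is eventually positive, by the choice of $\lambda$.

{\it Proof of (iii).} Let $c>1$ and $\e\le2n/M\le1-\e$. By (i), the ratio
$y_n/R$ stays in a compact subset of $(0,1)$. So $f(y_n)\to\infty$, and by
(\ref{psi1})
\[
\varphi(y_n)=2\pi n+\pi c+o(1).
\]
Since $1<c<2$, we get $t_{n+1/2}<y_n<t_{n+1}$. By (\ref{U2}) and the choice
of $\lambda$, we have $U(y_n)>0$. Now (\ref{zeros}) implies
$\zeta_{n+1}^-<y_n$.

This proves the Main Lemma, and with it Theorem B.

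\end{document}
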